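\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bp}{\mathbf p}
\newcommand{\Zmod}[1]{\overline{\Z/{#1}\Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}

\begin{document}

\title[Weight bounds for stripping powers of $p$ from the level]{Weight bounds for stripping powers of $p$\\ from the level modulo prime powers}
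\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kiming and Wiese proved, for $p\ge5$, that a residually irreducible Galois representation mod $p^m$ which is modular of level $Np^r$ comes from a divided congruence eigenform of level $N$. They left open which weights this requires.

We show that, for every prime $p$, forms mod $p^m$ of level $Np^r$ and weights at most $b$ can be moved to level $N$ and weights at most $bp^r+m\varphi(p^r)+O(p^r\log(b+m))$, compatibly with all Hecke operators. The bound is explicit, does not depend on $N$, and is optimal up to the error term. Each of its two main terms is needed even if only the Galois representation is to be preserved. For residually irreducible eigenforms of characteristic zero we also give a bound that does not depend on the original weight.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $p$ is any prime, $N$ is a positive integer prime to $p$, and $b,m,r$ are positive integers. We identify $\C$ with $\Qbar_p$. We write $v$ for the valuation with $v(p)=1$, $|\cdot|=p^{-v}$ for the absolute value, and $\varphi$ for Euler's function. As in \cite{ckw}, the reduction mod $p^m$ of an element of $\Zbar_p$ is its image in
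$$\Zmod{p^m}=\Zbar_p/\{x : v(x)>m-1\}.$$

Put $S^b(M)=\bigoplus_{k=1}^bS_k(\Gamma_1(M))$, and let $\TT^b(M)$ be the ring of endomorphisms of this space generated by all Hecke operators $T_n$. Following \cite{ckw}, the forms with coefficients in a ring $A$ are the elements of
$$S^b(M)(A)=\Hom_\Z(\TT^b(M),A),$$
and the $q$-expansion of such an $f$ is $\sum f(T_n)q^n$. A form $f\in S^b(M)(\Zmod{p^m})$ is a \emph{dc-weak eigenform of level $M$ in weights $\le b$} if $f(T_1)=1$ and $T_nf=f(T_n)f$ for all $n$ prime to some integer $D$. When its residual representation is absolutely irreducible, it has a Galois representation $\rho_{f,p,m}$ over $\Zmod{p^m}$ \cite[Theorem 3]{ckw}.

The main theorem of Chen, Kiming and Wiese \cite[Theorem 5]{ckw} says that if $p\ge5$ and such an $f$ has level $Np^r$, then $\rho_{f,p,m}\cong\rho_{g,p,m}$ for a dc-weak eigenform $g$ of level $N$. For $m=1$ this goes back to Ribet \cite{ribet} and Hatada \cite{hatada}. For $m\ge2$ one cannot in general take $g$ of a single weight \cite[\S5.1]{ckw}. The proof rests on a density theorem of Katz and Hida \cite{katz,hida}, which gives no information on the weights of $g$. The following is left open in \cite{ckw}, even when $f$ comes from characteristic zero.

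\begin{question}
How large must the weights of $g$ be?
\end{question}

Later work on weights mod $p^m$ concerns a fixed level. Kiming, Rustom and Wiese \cite{krw} showed that eigenforms of characteristic zero and level $N$ are congruent mod $p^m$ to forms of weight bounded in terms of $N$, $p$ and $m$. Rustom \cite{rustom} showed, for $p\ge13$, that there is no such bound for dc-weak eigenforms. For Eisenstein series of level one, Ahlgren, Castillo and Williams \cite{acw} obtained bounds linear in $m$, up to powers of $E_{p-1}$. We know of no earlier bound in the setting of the question. Our answer is the following.

\begin{thm}\label{thm:main}
Put $l=\lceil\log_p(b+m)\rceil$ and
$$c=bp^r+(m+4l+22)\,\varphi(p^r).$$
There is a surjective ring homomorphism
$$\TT^c(N)\longrightarrow\TT^b(Np^r)/p^m\TT^b(Np^r)$$
sending $T_n$ to $T_n$ for every $n\ge1$. Hence, for every ring $A$ with $p^mA=0$, there is an injection $S^b(Np^r)(A)\to S^c(N)(A)$ that preserves $q$-expansions and commutes with all $T_n$.
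\end{thm}

\begin{cor}\label{cor:main}
Let $f$ be a dc-weak eigenform over $\Zmod{p^m}$ of level $Np^r$ in weights $\le b$, and let $c$ be as above. There is a dc-weak eigenform $g$ of level $N$ in weights $\le c$ with the same $q$-expansion. If $\rho_{f,p,1}$ is absolutely irreducible, then $\rho_{g,p,m}\cong\rho_{f,p,m}$.
\end{cor}

\begin{proof}
Let $g$ be the image of $f$ under the injection. The two representations have the same trace at almost all Frobenius elements. They are therefore isomorphic by the theorems of Chebotarev and Carayol, as in \cite[\S1]{ckw}.
\end{proof}

For eigenforms of characteristic zero the dependence on the weight can be removed.

\begin{thm}\label{thm:strong}
Let $f\in S_k(\Gamma_1(Np^r))$, $k\ge2$, be a normalized eigenform for all $T_n$, with $\rho_{f,p,1}$ absolutely irreducible. If $p\le3$, assume $N\ge4$. Then $f\bmod p^m$ has the $q$-expansion of a dc-weak eigenform of level $N$ in weights $\le(m+1)p^{r+1}$.
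\end{thm}

We turn to lower bounds. For a dc-weak eigenform $f$ over $\Zmod{p^m}$, consider the dc-weak eigenforms $g$, of any level prime to $p$, with $g(T_n)=f(T_n)$ for all $n$ prime to some $D$. In the residually irreducible case this condition means $\rho_{g,p,m}\cong\rho_{f,p,m}$. Let $\wt(f)$ be the least $c$ such that one of these $g$ lies in weights $\le c$. Put $\bp=p$ if $p$ is odd and $\bp=4$ if $p=2$.

\begin{thm}\label{thm:lower}
For each $p$ there are infinitely many $N$ for which {\rm(a)} and {\rm(b)} hold. Part {\rm(c)} holds for every $N$.
\begin{itemize}
\item[(a)] If $b\ge3$ and a homomorphism as in Theorem \ref{thm:main} exists for an integer $c$, then
$$c\ge bp^r+(m-3l-9)\,\varphi(p^r).$$
\item[(b)] If $p^r>\bp$ and $b>m\ge2$, there is a residually absolutely irreducible dc-weak eigenform $f\in S^b(Np^r)(\Zmod{p^m})$ with $\wt(f)>(b-1)p^r-2\bp$.
\item[(c)] Let $p^r>\bp$, and let $f\in S_k(\Gamma_1(Np^r))$ be a normalized eigenform whose nebentypus has conductor divisible by $p^r$. Then
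$$\wt(f\bmod p^m)>(m-1)\varphi(p^r)-\bp.$$
\end{itemize}
\end{thm}

By (a), Theorem \ref{thm:main} is optimal up to $O(p^r\log(b+m))$. By (b) and (c), neither the coefficient of $b$ nor that of $m$ can be lowered in Corollary \ref{cor:main}, and every $f$ as in (c) satisfies
$$\wt(f\bmod p^m)=\varphi(p^r)\,m+O_f(\log m)\qquad(m\to\infty).$$
We do not prove that the \emph{sum} of the two main terms is needed when only a representation over $\Zmod{p^m}$ is to be preserved. For that problem, with $b$ and $m$ of comparable size, our upper and lower bounds differ asymptotically by a factor of at most $2$. Nor do we claim that the constant in Theorem \ref{thm:strong} is optimal.

The proof of Theorem \ref{thm:main} treats a form of level $Np^r$ like a function on $\Z_p^2$ that is polynomial on the cosets of $p^r\Z_p^2$, and a form of level $N$ like a polynomial. Stripping the level then amounts to truncating a Mahler expansion. For functions on $\Z_p$ the resulting estimates are the congruences of Weisman \cite{weisman} and Wan \cite{wan}.

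The coordinates on $\Z_p^2$ come from the Hodge--Tate map. Their use as weight one forms of infinite level is due to Scholze \cite{scholze}, and Pan \cite{pan} applied them to bound Hecke actions. We approximate them by Eisenstein series of finite level, in the spirit of Coleman's description of Hodge--Tate periods \cite{coleman}. The proof of Theorem \ref{thm:strong} builds on the cohomological argument of Calegari and Emerton \cite{ce} that is used in \cite{krw}.

Section \ref{sec:mf} collects standard material. Section \ref{sec:ht} introduces the coordinates and proves a growth estimate. Theorems \ref{thm:main}, \ref{thm:strong} and \ref{thm:lower} are proved in Sections \ref{sec:strip}, \ref{sec:strong} and \ref{sec:lower}, respectively.

\section{Modular forms, Hecke algebras and Mahler expansions}\label{sec:mf}

\subsection{Hecke operators}
For $t\ge1$, let $R_t$ act on $S_k(\Gamma_1(M))$ as $t^{k-1}\langle t\rangle$ if $t$ is prime to $M$, and as $0$ otherwise. For a prime $\ell$ we have $R_\ell=T_\ell^2-T_{\ell^2}$. Thus the polynomial ring $\cH$ over $\Z$ in symbols $T_\ell,R_\ell$ maps onto every $\TT^b(M)$. Define $R_t,T_n\in\cH$ by the usual recursions. The relation
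$$T_nT_{n'}=\sum_{t\mid(n,n')}R_tT_{nn'/t^2}$$
shows that the products $R_tT_n$ span $\cH$. We identify $F\in S^b(M)$ with the functional $T\mapsto a_1(TF)$, so that $S^b(M)=S^b(M)(\Qbar_p)$ \cite[\S2.3]{ckw} and $F(R_tT_n)=a_n(R_tF)$.

\subsection{Mahler expansions}
By Mahler's theorem, the $\binom Xi\binom Yj$ form an orthonormal basis of the continuous functions on $\Z_p^2$. For $s\ge0$, let $LA_s$ be the space of functions that are analytic on each closed polydisc of radius $p^{-s}$ centred in $\Z_p^2$, with the supremum norm on these polydiscs. By Amice's theorem \cite{amice}, the functions
$$\lfloor i/p^s\rfloor!\,\lfloor j/p^s\rfloor!\,\binom Xi\binom Yj$$
form an orthonormal basis of $LA_s$.

\subsection{Values of modular forms}
Let $\cA_n=\bigoplus_{k\ge0}M_k(\Gamma(Np^n))$ and $\cA=\bigcup_n\cA_n$, viewed as $\Qbar_p$-algebras. We write elements of $\SL_2(\Z)$ as
$$\gamma=\begin{pmatrix}\alpha_1&\beta_1\\ \alpha_2&\beta_2\end{pmatrix},$$
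and denote the first column by $\alpha=(\alpha_1,\alpha_2)$. Pairs on which matrices act are columns and carry the maximum norm. The $q$-expansion of $H\in\cA$ is the sum of those of its homogeneous parts. Let $|H|_\gamma$ be the supremum of the absolute values of the coefficients of $H|\gamma$, which is finite. We write $|H|_\infty$ when $\gamma=1$, and put $\|H\|=\max_\gamma|H|_\gamma$.

A \emph{point} is a $\Qbar_p$-algebra homomorphism $\xi:\cA\to C$, $H\mapsto H(\xi)$, where $C$ is a complete algebraically closed valued extension of $\Qbar_p$. Since $\cA$ is integral over $\cA_n$, every such homomorphism on $\cA_n$ extends to a point. We define $\gamma\xi$ by $H(\gamma\xi)=(H|\gamma)(\xi)$. To \emph{rescale} $\xi$ by $\lambda\in C$ is to multiply its values in weight $k$ by $\lambda^k$. Put
$$h(\xi)=\max\bigl(|E_4(\xi)|^{1/4},|E_6(\xi)|^{1/6},|\Delta(\xi)|^{1/12}\bigr).$$
If $H$ has weight $k$, then
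\begin{equation}\label{eq:sup}
|H(\xi)|\le\|H\|\,h(\xi)^k.
\end{equation}
Indeed, the $i$-th elementary symmetric function of the $H|\gamma$ has level one and weight $ik$, and its $q$-expansion is bounded by $\|H\|^i$. It is therefore an isobaric polynomial in $E_4,E_6,\Delta$ with coefficients bounded by $\|H\|^i$.

A point with $\Delta(\xi)\ne0$ is evaluation at a tuple $(E,\omega,P,P')$. Here $E/C$ is an elliptic curve, $\omega$ is a nonzero invariant differential, and $(P,P')$ is a compatible system of bases of $E[M]$ for $M\mid Np^\infty$. The $q$-expansion of $H|\gamma$ is the value of $H$ on the Tate curve $\mathbb G_m/q^\Z$ with
$$\omega=dt/t,\qquad P=(q^{\alpha_1/M}\zeta_M^{\beta_1})_M,\qquad P'=(q^{\alpha_2/M}\zeta_M^{\beta_2})_M.$$

\section{Hodge--Tate coordinates}\label{sec:ht}

\subsection{Eisenstein series of weight one}
For $(i,j)\ne0$ in $(\Z/p^n\Z)^2$, let $E_{i,j}\in M_1(\Gamma(p^n))$ be Hecke's Eisenstein series; see \cite[\S3]{kato}. It satisfies $E_{i,j}|\gamma=E_{(i,j)\gamma}$, and its non-constant coefficients lie in $\Z[\zeta_{p^n}]$. Its constant term is $\frac12-\frac i{p^n}$ if $0<i<p^n$. If $i=0$, it is $\frac12\frac{1+\zeta}{1-\zeta}$ for a $p^n$-th root of unity $\zeta\ne1$. Put
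$$x_n=-p^nE_{1,0},\qquad y_n=-p^nE_{0,1},\qquad\pi_n=(x_n,y_n).$$
Then for all $\gamma$ we have
\begin{equation}\label{eq:cusp}
|x_n-\alpha_1|_\gamma\le p^{1-n},\qquad|y_n-\alpha_2|_\gamma\le p^{1-n}.
\end{equation}
By \eqref{eq:sup}, the limit $\pi(\xi)=(x_\infty(\xi),y_\infty(\xi))=\lim_n\pi_n(\xi)$ exists, and
\begin{equation}\label{eq:approx}
|\pi(\xi)-\pi_n(\xi)|\le p^{1-n}h(\xi),\qquad|\pi_n(\gamma\xi)-\gamma\pi_n(\xi)|\le p^{1-n}h(\xi).
\end{equation}

The proof of the next lemma identifies $\pi$ with the Hodge--Tate map. After that, both statements express known properties of this map \cite{fargues,scholze}; we include the short arguments.

\begin{lem}\label{lem:ht}
Let $\xi$ be a point.
\begin{itemize}
\item[(a)] We have $h(\xi)\le p^2|\pi(\xi)|$, and hence $h(\xi)\le p^2|\pi_n(\xi)|$ for $n\ge4$.
\item[(b)] If $\pi(\xi)=(1,0)$, then $|F(\xi)|\le|F|_\infty$ for all $F\in S^b(Np^r)$.
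\end{itemize}
\end{lem}

\begin{proof}
We may replace $N$ by a multiple prime to $p$, and so assume $N\ge5$. We may also assume $h(\xi)\ne0$, since otherwise $\pi(\xi)=0$.

Suppose first that $|\Delta(\xi)|<h(\xi)^{12}$. By Tate uniformization, $\xi$ is given in weight $k$ by $H\mapsto\lambda^k(H|\gamma)(q_0)$. Here $|\lambda|=h(\xi)$, $\gamma\in\varprojlim\SL_2(\Z/Np^n\Z)$, and $|q_0|<1$, with a compatible choice of roots of $q_0$. Replace $q_0$ by an indeterminate and use the Gauss norm. This gives a point $\xi'$ with the same $h$ and $\pi$, with $|\Delta(\xi')|=h(\xi')^{12}$, and with $|H(\xi)|\le|H(\xi')|$ for all $H\in\cA$. So we may assume $|\Delta(\xi)|=h(\xi)^{12}$, that is, $\xi=(E,\omega,P,P')$ where $E$ has good reduction.

The Weil pairings with $P$ and $P'$ give homomorphisms $e,e':E[p^\infty]\to\mu_{p^\infty}$ over $\OO_C$. We choose the sign so that on the Tate curve their restrictions to $\mu_{p^\infty}$ are $t\mapsto t^{\alpha_1}$ and $t\mapsto t^{\alpha_2}$. We claim that
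\begin{equation}\label{eq:ht}
e^*(dt/t)=x_\infty(\xi)\,\omega,\qquad e'^*(dt/t)=y_\infty(\xi)\,\omega.
\end{equation}
To prove this and (a) we may rescale so that $h(\xi)=1$. Then $\omega$ generates the invariant differentials over $\OO_C$.

Let $\mathcal B$ be the integral closure of $\Z_p[\zeta_{Np^n}][j]$ in the function field of $X(Np^n)$. It contains the coordinate ring of $Y(N)$, so it carries an elliptic curve. By normality, the $p^n$-torsion points of this curve are defined over $\mathcal B$. Pulling back $dt/t$ under the pairing with the first basis element gives a section of the Hodge bundle over $\mathcal B/p^n$. Lift it to a section $\tilde x$ over $\mathcal B$. This is a weakly holomorphic form of weight one with $\tilde x|\gamma\equiv\alpha_1$ modulo $p^n$ for all $\gamma$. Apply \eqref{eq:sup} to the product of $\tilde x-x_n$ with a large power of $\Delta$. By \eqref{eq:cusp} we get $|\tilde x(\xi)-x_n(\xi)|\le p^{1-n}$. Letting $n$ grow proves the first formula in \eqref{eq:ht}, and the second is proved in the same way.

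(a) Let $T$ be a parameter on the formal group $\hat E$. Then $\log_E=\int\omega=\sum a_iT^i/i$ with $a_i\in\OO_C$, and by \eqref{eq:ht} the restriction of $e$ to $\hat E$ is $\exp(x_\infty(\xi)\log_E)$. The series $[p](T)/T$ has constant term $p$ and Weierstrass degree at most $p^2-1$. So the disc $v(T)\ge1/(p^2-1)$ contains a point of order $p$. On this disc $v(\log_E)>-1$. If $|\pi(\xi)|\le p^{-2}$, the exponentials for $e$ and $e'$ converge on the disc. Then both $e$ and $e'$ kill the point of order $p$, contradicting the non-degeneracy of the Weil pairing. The second assertion of (a) follows from \eqref{eq:approx}.

(b) As $y_\infty(\xi)=0$, the homomorphism $e'$ is trivial on $\hat E$. Hence $E$ is ordinary and $P'$ generates the Tate module of $\hat E$. Therefore $e$ restricts to an isomorphism $\hat E\to\hat{\mathbb G}_m$ taking $P'$ to $(\zeta_{p^n})_n$, and $\omega=e^*(dt/t)$. So $F(\xi)$ is the value of $F$, as a generalized $p$-adic modular function in the sense of Katz, at the trivialized elliptic curve $(E,e)$ with its level $N$ structure. By the $q$-expansion principle, such a function takes integral values if its $q$-expansion is integral; see \cite[Chapter V]{katz2} or \cite[\S I.3]{gouvea}.
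\end{proof}

\subsection{A growth estimate}
From now on we put $U=(1,0)+p^r\Z_p^2$ and $B=bp/(p-1)$, so that $B\varphi(p^r)=bp^r$.

\begin{prop}\label{prop:growth}
Let $F\in S^b(Np^r)$ with $|F|_\infty\le1$. If $|\pi(\xi)-(1,0)|\le p^{1-r}$, then $|F(\xi)|\le p^B$.
\end{prop}

\begin{proof}
Fix a real number $\eta>1$. The points with $h\le p^2$ define a set of multiplicative seminorms on $\cA$. By \eqref{eq:sup} and Tychonoff's theorem, this set is compact for pointwise convergence. Let $Z_n$ be the closed subset on which $|\pi_n-(1,0)|\le p^{3-n}$. The $Z_n$ decrease by \eqref{eq:approx}, and $|F|\le1$ on their intersection by Lemma \ref{lem:ht}(b). So we can fix $n\ge r+3$ such that $|F|<\eta$ on $Z_n$.

Let $\xi'$ be a point with $\pi_n(\xi')\in U$. Then $h(\xi')\le p^2$, and some $\gamma\in\Gamma_1(Np^r)$ satisfies $\gamma\pi_n(\xi')\in(1,0)+p^n\Z_p^2$. By \eqref{eq:approx}, $\gamma\xi'$ lies in $Z_n$. Hence $|F(\xi')|=|F(\gamma\xi')|<\eta$.

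By Lemma \ref{lem:ht}(a), $x_n$ and $y_n$ have no common zero on $X(Np^n)$. So $\cA_n$ is finite over the polynomial ring $\Qbar_p[x_n,y_n]$. Let $T^d+\sum_ic_i(x_n,y_n)T^{d-i}$ be the characteristic polynomial of $F$ for this extension. As the extension is graded, $c_i$ has total degree at most $ib$. For $w\in C^2$, the roots of $T^d+\sum c_i(w)T^{d-i}$ are the values of $F$ at the points with $\pi_n=w$. Thus $|c_i|\le\eta^i$ on $U$.

By Mahler's theorem, $c_i$ is a combination, with coefficients bounded by $\eta^i$, of the polynomials
$$\binom{(X-1)/p^r}{j}\binom{Y/p^r}{j'},\qquad j+j'\le ib.$$
For $|t|\le p$ we have $|\binom tj|\le p^j/|j!|\le p^{jp/(p-1)}$. So $|c_i|\le(\eta p^B)^i$ on the polydisc of radius $p^{1-r}$ about $(1,0)$. The given point has $h(\xi)\le p^2$, so $\pi_n(\xi)$ lies in this polydisc. Hence $|F(\xi)|\le\eta p^B$, and we let $\eta$ tend to $1$.
\end{proof}

\section{Stripping powers of $p$ with bounded weights}\label{sec:strip}

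In this section $n\ge r+5$. We write $x=x_n$, $y=y_n$, $y'=y/p^{r-1}$ and $z=y'/x$.

\subsection{Generators of weight four}

\begin{prop}\label{prop:gen}
Let $\Phi=H/x^k$ with $H\in S_k(\Gamma(Np^n))$, and let $\rho\in p^\Q$. Suppose that $|\Phi(\xi)|\le\rho$ at all points with $x(\xi)\ne0$ and $|z(\xi)|\le1$. Then $\Phi$ is a finite sum $\sum_{i\ge0}s_iz^i/x^4$, where $s_i\in S_4(\Gamma(Np^n))$ and
$$|s_i|_\gamma\le p\,\rho\,\max(1,p^{r-1}|\alpha_2|)^2\qquad\text{for all }\gamma.$$
\end{prop}

\begin{proof}
We may assume $\rho=1$. Let $K/\Q_p$ be a finite extension containing $\zeta_{Np^n}$ and the coefficients of $H$. After enlarging $K$, we can choose a regular semistable model $\fX$ of $X(Np^n)$ over $\OO_K$ on which $z$ extends to a morphism $\fX\to\mathbb P^1_{\OO_K}$. Indeed, every model is dominated by a semistable one after a finite extension \cite{liu}.

Let $\cL$ be the pullback of $\OO(1)$. It is the extension of the bundle of weight one forms that is generated by $x$ and $y'$. Let $\Omega$ be the relative dualizing sheaf, and put
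$$W_j=H^0(\fX,\Omega\otimes\cL^j),\qquad\delta=p^{-n}\,dq/q.$$
Then $W_j\otimes\Qbar_p=S_{j+2}(\Gamma(Np^n))\,\delta$.

\emph{Step 1: $W_{j+1}=xW_j+y'W_j$ for $j\ge2$.} The special fibre is reduced and connected. The degree of $\cL$ is non-negative on every component and positive on at least one. So $\cL^{-j}$ has no nonzero section on the special fibre for $j\ge1$. By duality and Nakayama's lemma, $H^1(\fX,\Omega\otimes\cL^j)=0$ for $j\ge1$. The sections $x,y'$ define an exact sequence
$$0\to\cL^{j-1}\to\cL^j\oplus\cL^j\to\cL^{j+1}\to0.$$
Tensoring with $\Omega$ and taking cohomology gives the claim.

\emph{Step 2: $6\Phi x^2\delta$ is a section of $\Omega$ on the open set $\mathfrak U$ where $x$ generates $\cL$.} It is regular on the generic fibre of $\mathfrak U$, because $H$ is cuspidal. By normality it remains to check the generic points of the special fibre of $\mathfrak U$.

Let $\mathfrak g$ be the $12p^n$-th power of the Siegel function with parameter $(p^{-n},0)$. It is a modular unit on $\Gamma(p^n)$ \cite[Chapter 2]{kl}. Let $a\in[0,p^n)$ be the residue of $\alpha_1$, and let $B_2(X)=X^2-X+\frac16$. Up to a constant, $\mathfrak g|\gamma$ is the product of $q^{6p^nB_2(a/p^n)}$ and of factors $(1-\zeta q^{\nu/p^n})^{12p^n}$, with $\nu\ge1$ and $\zeta$ a root of unity. Define $\theta\in M_2(\Gamma(p^n))$ by $d\mathfrak g/\mathfrak g=\theta\delta$. Then
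$$\theta|\gamma\equiv6p^{2n}B_2(a/p^n)\equiv6\alpha_1^2\quad\text{modulo }p^n\Zbar_p.$$
By \eqref{eq:cusp}, and as $|6|\ge p^{-1}$, we get $\|\theta-6x^2\|\le|6|\,p^{1-n}$.

At a point with $x\ne0$ and $|z|\le1$ we have $h\le p^2|x|$ by Lemma \ref{lem:ht}(a). So \eqref{eq:sup} gives $|\theta/(6x^2)-1|\le p^{5-n}<1$ there. This applies to the valuations attached to the generic points in question. In
$$6\Phi x^2\delta=\Phi\cdot\frac{6x^2}\theta\cdot\frac{d\mathfrak g}{\mathfrak g}$$
the first two factors are therefore integral at those points. So is the third, since there $\mathfrak g$ is a unit times a constant.

\emph{Step 3: the expansion and the bound.} By Step 2, $6\Phi x^{j+2}\delta\in W_j$ for large $j$. By Step 1 it follows that $\Phi=\sum s_iz^i/x^4$ with $6s_i\delta\in W_2$.

Let $\varpi$ be a uniformizer of $K$, let $t=q^{1/Np^n}$, and let $\mathcal R$ be the localization of $\OO_K[[t]]$ at $(\varpi)$. Expansion at $\gamma$ is a point of the curve over the fraction field of $\mathcal R$. By properness it extends to a morphism $\operatorname{Spec}\mathcal R\to\fX$. This lands in the smooth locus, because $\varpi$ is a uniformizer of $\mathcal R$ but lies in the square of the maximal ideal at every node. So local sections of $\Omega$ expand into $\mathcal R\,dt=\mathcal R\delta$. As $x$ and $y'$ generate $\cL$, we obtain from \eqref{eq:cusp} that
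\[|6s_i|_\gamma\le\max(|x|_\gamma,|y'|_\gamma)^2\le\max(1,p^{r-1}|\alpha_2|)^2.\qedhere\]
\end{proof}

\subsection{Approximation by polynomials}
Put $u=(X-1)/p^{r-1}$ and $w=Y/p^{r-1}$, and let $1_U$ be the characteristic function of $U$.

\begin{lem}\label{lem:mahler}
Let $\psi\in\Z_p[[u,w]]$ and let $d$ be an integer with $0\le d\le\varphi(p^n)$. Put
$$\mu=d/\varphi(p^r)-2(n-r)-1.$$
There is $P\in\Q_p[X,Y]$ of total degree at most $d+2p^{r-1}-2$ with the following property. For every $a=(a_1,a_2)\in\Z_p^2$, we have
$$|P-1_U(a)\psi|\le p^{-\mu}\max(1,p^{r-1}|a_2|)^{-2}$$
on the closed polydisc of radius $p^{1-n}$ about $a$.
\end{lem}

\begin{proof}
Let $Q=\prod_{0<j<p^{r-1}}(1-Y/j)$, which is a unit in $\Z_p[[w]]$. We have $Q=\pm\binom{Y-1}{p^{r-1}-1}$ and $wQ=\pm\binom Y{p^{r-1}}$, and both have norm $1$ in $LA_{n-1}$. So $|Q|\le\max(1,p^{r-1}|a_2|)^{-1}$ on the polydisc about $a$. It therefore suffices to approximate $\psi_0=1_U\psi/Q^2$ in $LA_{n-1}$, to within $p^{-\mu}$, by a polynomial $P_0$ of degree at most $d$, and to take $P=Q^2P_0$.

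Multiply the truncation of $\psi/Q^2$ in degree $\nu$ by $\bigl((1-u^{p-1})(1-w^{p-1})\bigr)^{p^\nu}$, and extend the result by zero outside $(1,0)+p^{r-1}\Z_p^2$. These functions lie in the unit ball of $LA_{r-1}$. As $\nu\to\infty$ they converge to $\psi_0$ uniformly on $\Z_p^2$. By Amice's theorem, the Mahler coefficient $c_{ij}$ of $\psi_0$ is therefore divisible by $\lfloor i/p^{r-1}\rfloor!\,\lfloor j/p^{r-1}\rfloor!$.

The function $\psi_0$ lies in $LA_{n-1}$, so its Mahler series converges there. For $i+j>d$, the valuation of $c_{ij}\binom Xi\binom Yj$ in $LA_{n-1}$ is at least
$$\sum_{s=r}^{n-1}\Bigl(\Bigl\lfloor\frac i{p^s}\Bigr\rfloor+\Bigl\lfloor\frac j{p^s}\Bigr\rfloor\Bigr)\ge\frac d{\varphi(p^r)}-\frac d{\varphi(p^n)}-2(n-r)\ge\mu.$$
Let $P_0$ be the sum of the terms with $i+j\le d$.
\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
$$L=l+4,\qquad n=r+L,\qquad d=bp^r+(m+4L+2)\varphi(p^r).$$
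Since $l\ge1$, we have $n\ge r+5$ and
$$d/\varphi(p^r)=B+m+4L+2\le2p^l+4l+18\le16p^l\le p^L.$$
So $d\le\varphi(p^n)$, and Lemma \ref{lem:mahler} applies with $\mu=B+m+2L+1$.

Let $F=\sum_kF_k\in S^b(Np^r)$ with $|F|_\infty\le1$. We shall construct $G\in S^c(N)$ such that
\begin{equation}\label{eq:goal}
|R_tG-R_tF|_\infty\le p^{-m}\qquad\text{for all }t\ge1.
\end{equation}
Here $R_t$ acts on $G$ at level $N$ and on $F$ at level $Np^r$. This will prove the theorem. Indeed, \eqref{eq:goal} gives $|G(T)-F(T)|\le p^{-m}$ for $T=R_tT_j$, and hence for all $T\in\cH$. If $T$ vanishes in $\TT^c(N)$, then $p^m$ divides $F(T)$ for every $F\in\Hom(\TT^b(Np^r),\Z)$. As $\TT^b(Np^r)$ is free of finite rank, the image of $T$ lies in $p^m\TT^b(Np^r)$.

Write
$$F=\sum_j\Phi_j\cdot\Bigl(\frac{x-1}{p^{r-1}}\Bigr)^j,\qquad\Phi_j=p^{(r-1)j}\sum_k\binom kj\frac{F_k}{x^k}.$$
Let $\xi$ be a point with $x(\xi)\ne0$ and $|z(\xi)|\le1$, and let $u_0\in\OO_C$. Rescale $\xi$ so that $x$ takes the value $1+p^{r-1}u_0$. At the new point $|\pi_n-(1,0)|\le p^{1-r}$ and $h\le p^2$, so also $|\pi-(1,0)|\le p^{1-r}$. Proposition \ref{prop:growth} gives $|\sum_j\Phi_j(\xi)u_0^j|\le p^B$. As $u_0$ is arbitrary, $|\Phi_j(\xi)|\le p^B$ for all $j$.

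Applying Proposition \ref{prop:gen} to each $\Phi_j$, we obtain in $\cA_n[1/x]$ a finite sum
\begin{equation}\label{eq:F}
F=\sum_{i,j}s_{ij}\,\psi_{ij}(x,y),\qquad\psi_{ij}=X^{-4-i}w^iu^j\in\Z_p[[u,w]].
\end{equation}
The $s_{ij}$ are cusp forms of weight $4$ with $|s_{ij}|_\gamma\le p^{B+1}\max(1,p^{r-1}|\alpha_2|)^2$.

Let $P_{ij}$ be the polynomial attached to $\psi_{ij}$ by Lemma \ref{lem:mahler}. Put
$$G'=\sum_{i,j}s_{ij}P_{ij}(x,y),\qquad G=\frac1I\sum_{\gamma\in\Gamma(Np^n)\backslash\Gamma_1(N)}G'|\gamma,$$
where $I=[\Gamma_1(Np^r):\Gamma(Np^n)]=Np^{3n-2r}$. Then $G$ is a sum of cusp forms on $\Gamma_1(N)$ of weights at most $d+2p^{r-1}+2\le d+4\varphi(p^r)=c$.

It remains to prove \eqref{eq:goal}. Both terms vanish unless $t$ is prime to $N$, so assume that it is. Let $\mathcal S$ be the set of $\gamma\in\SL_2(\Z/Np^n\Z)$ with bottom row $\equiv(0,t)$ modulo $N$. For $\gamma\in\mathcal S$, we have $t\alpha\in U$ exactly when $p\nmid t$ and the bottom row is $\equiv(0,t)$ modulo $Np^r$. If $p\nmid t$ there are $I$ such $\gamma$, and each acts on $F$ as $\langle t\rangle$. If $p\mid t$, then $R_tF=0$. In both cases
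$$R_tG-R_tF=\frac1I\sum_{\gamma\in\mathcal S}\varepsilon_\gamma,\qquad\varepsilon_\gamma=\sum_kt^{k-1}\bigl(G'_k-1_U(t\alpha)F_k\bigr)\big|\gamma.$$
Applying to $G'$ and to \eqref{eq:F} the automorphism that multiplies weight $k$ by $t^k$, we find
$$\varepsilon_\gamma=t^3\sum_{i,j}(s_{ij}|\gamma)\cdot\bigl(P_{ij}-1_U(t\alpha)\psi_{ij}\bigr)(tx|\gamma,\,ty|\gamma).$$
By \eqref{eq:cusp}, the pair of $q$-expansions $(tx|\gamma,ty|\gamma)$ is within $p^{1-n}$ of $t\alpha$. We may therefore substitute it into the Taylor series at $t\alpha$. Lemma \ref{lem:mahler} gives
$$|\varepsilon_\gamma|_\infty\le p^{B+1-\mu}\,|t|^3\,\frac{\max(1,p^{r-1}|\alpha_2|)^2}{\max(1,p^{r-1}|t\alpha_2|)^2}\le p^{B+1-\mu}=p^{-m-2L}.$$

Finally, right multiplication by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ preserves $\mathcal S$ and first columns, and its orbits have $Np^n$ elements. The sum over the orbit of $\gamma$ is $Np^n$ times the part of $\varepsilon_\gamma$ with integral exponents of $q$. Therefore
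\[|R_tG-R_tF|_\infty\le p^{3n-2r}\,p^{-n}\,p^{-m-2L}=p^{-m}.\qedhere\]
\end{proof}

\section{Eigenforms of characteristic zero}\label{sec:strong}

Put $\rho=p^{1-r-1/(2m)}$. Let $\mathcal D$ be the union of the $p^r$ closed discs of radius $\rho$ that meet $\Z_p$. The monoid $M_2(\Z_p)$ acts on $\mathcal D^2$. We call a polydisc of $\mathcal D^2$ \emph{primitive} if it does not meet $p\Z_p^2$.

\begin{lem}\label{lem:orbit}
Let $w=(w_1,w_2)\in\Qbar_p^2$ lie in a primitive polydisc, and let $\Lambda_w=\Z_pw_1+\Z_pw_2$, so that $M_2(\Z_p)w=\Lambda_w^2$. Let $\psi$ be analytic and bounded by $1$ on $\mathcal D^2$. Then there is a polynomial $P$ of total degree at most $(m+1)p^{r+1}-2$ with $v(\psi-P)\ge m-\frac12$ on $\Lambda_w^2$.
\end{lem}

\begin{proof}
The group $\Lambda_w$ is generated over $\Z_p$ by a unit and an element of absolute value at most $\rho$. So it meets every disc of $\mathcal D$, and it has $\nu\le p^{r+1}$ classes modulo elements of absolute value at most $p^{-r}$. Let $\Pi$ be a polynomial of degree $\nu$ with one zero in each class. Since the classes form a group, $\Pi$ has the same supremum on every disc of $\mathcal D$; we normalize it to be $1$. At a point of $\Lambda_w$, one linear factor is bounded by $p^{-r}$ instead of $\rho$. Hence $v(\Pi)\ge1-\frac1{2m}$ on $\Lambda_w$.

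Let $\chi$ be analytic and bounded by $1$ on $\mathcal D$. Write the sum of the polar parts of $\chi/\Pi$ as $e/\Pi$, with $\deg e<\nu$. By Weierstrass division, the polar part belonging to one disc has Gauss norm at most $1$ on that disc. As it vanishes at infinity, it is also bounded by $1$ on the other discs. Thus $\chi=e+\Pi\chi_1$, with $e$ and $\chi_1$ analytic and bounded by $1$ on $\mathcal D$.

Iterating this in both variables, we obtain on $\Lambda_w^2$ an expansion
$$\psi=\sum_{i,j}e_{ij}(X,Y)\,\Pi(X)^i\,\Pi(Y)^j.$$
Each $e_{ij}$ has degree less than $\nu$ in each variable and is bounded by $1$ on $\mathcal D^2$. Let $P$ be the sum of the terms with $i+j<m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Put $c=(m+1)p^{r+1}$ and $\Gamma=\Gamma_1(N)$. We work over a sufficiently large finite extension $K/\Q_p$, and fix $\varpi\in K$ with $v(\varpi)=m-\frac12$. Let $\Sigma$ be the monoid of integer matrices of positive determinant with first column $\equiv(1,0)$ modulo $N$. It acts on functions by $(\psi|g)(w)=\psi(gw)$. The ring $\cH$ acts through double cosets on the cohomology of $\Gamma$ with values in any right $\Sigma$-module.

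Let $V$ be the space of functions on $\mathcal D^2$ that are homogeneous polynomials of degree $k-2$ on each primitive polydisc and zero on the others. It is stable under $\Sigma$. Shapiro's lemma gives $H^1(\Gamma,V)=H^1(\Gamma_1(Np^r),\operatorname{Sym}^{k-2}K^2)$. This identification respects all $T_n$, because a representative $g$ of $T_n$ at level $N$ contributes on the polydisc about $(1,0)$ only if its first column is not divisible by $p$, and these $g$ give the representatives at level $Np^r$. So the eigenvalues of $f$ occur in $H^1(\Gamma,V)$.

Let $V^\circ$ be the unit ball of $V$ for the supremum norm. As the degrees are bounded, this norm is the maximum over a fixed finite set of points $w$ in primitive polydiscs. For each such $w$, let $M_w$ be the lattice of polynomials over $K$ of degree at most $c-2$ that are integral on $\Lambda_w^2$. Then $M_w/\varpi$ embeds into the functions $\Lambda_w^2\to\OO_K/\varpi$. By Lemma \ref{lem:orbit} its image contains that of $V^\circ$. With $M=\bigoplus_wM_w$, we obtain a $\Sigma$-equivariant injection
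$$V^\circ/\varpi\hookrightarrow M/\varpi.$$

Let $\fm\subset\cH\otimes\OO_K$ be the maximal ideal attached to $f$, and let $W$ be a finite subquotient of $V^\circ$ or $M$. For $j$ large and primes $\ell\equiv1$ modulo $Np^j$, the operator $T_\ell$ acts on $H^0(\Gamma,W)$ as $\ell+1$. Since $\rho_{f,p,1}$ is absolutely irreducible, $T_\ell-\ell-1\notin\fm$ for some such $\ell$. So $H^0(\Gamma,W)_\fm=0$. Moreover $H^2(\Gamma,-)$ vanishes on $\Z_p$-modules, because $\Gamma$ has a free subgroup of index prime to $p$. It follows that $H^1(\Gamma,V^\circ)_\fm$ and $H^1(\Gamma,M)_\fm$ are torsion-free, and that
$$H^1(\Gamma,V^\circ)_\fm/\varpi\hookrightarrow H^1(\Gamma,M)_\fm/\varpi.$$

By the Eichler--Shimura isomorphism, only cusp forms of level $N$ and weights $2,\dots,c$ contribute to $H^1(\Gamma,M)_\fm$. So if $T\in\cH$ vanishes in $\TT^c(N)$, it acts on $H^1(\Gamma,V^\circ)_\fm$ as a multiple of $\varpi$, and $v(f(T))\ge m-\frac12$. Hence $f\bmod p^m$ defines a ring homomorphism $\TT^c(N)\to\Zmod{p^m}$.
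\end{proof}

\section{On the optimality of the bounds}\label{sec:lower}

All our lower bounds come from one observation. At level $N$ and in weights $\le c$, the operator $R_t$ depends on $t\equiv1\pmod N$ as a polynomial of degree less than $c$.

\subsection{Obstructions from the determinant}

\begin{prop}\label{prop:det}
Let $g\in S^c(N')(\Zmod{p^m})$, with $p\nmid N'$, be a dc-weak eigenform for the $T_n$ with $n$ prime to $D$. Let $\ell\nmid D$ be a prime with $\ell\equiv1\pmod{N'}$ and $v(\ell-1)=v(\bp)$. Suppose that $g(R_\ell)$ is the image of $\lambda\in\Zbar_p$, and that $\tau=v(\lambda-1)$ satisfies $0<\tau\le1/(p-1)$. Then
$$(\lceil c/\bp\rceil+1)\,\tau>m-1.$$
\end{prop}

\begin{proof}
Put $J=\lceil c/\bp\rceil$, $s=v(\bp)$ and $\sigma=1/(p-1)$. For a polynomial $\psi$, write $\nabla\psi(t)=\psi(\ell t)-\psi(t)$. We first show that
\begin{equation}\label{eq:nabla}
v\Bigl(\nabla^j\binom ti\Big|_{t=1}\Bigr)\ge\sigma\max(0,j-J)\qquad\text{for }i<c,\ j\ge0.
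\end{equation}
This is clear for $j\le J$, so let $j>J$. As $s\ge2\sigma$, the function $t=\ell^y$ is analytic on the disc $v(y)>-\sigma$, and there $v(t-1)>s-\sigma\ge s-1$. Consider the factors $t-a$, $0\le a<i$, on this disc. At most $J$ of them have $a\equiv1\pmod\bp$, and these have valuation at least $s-\sigma$. The others have valuation $v(a-1)$. Hence
$$v\binom{\ell^y}i\ge\sum_{e=1}^s\Bigl\lfloor\frac i{p^e}\Bigr\rfloor-\sigma J-v(i!)\ge-\sigma J-v(J!).$$
So the coefficient of $y^e$ in $\binom{\ell^y}i$ has valuation at least $\sigma(e-J)-v(J!)$. The number in \eqref{eq:nabla} is the $j$-th finite difference of $\binom{\ell^y}i$ at $y=0$. The $j$-th difference of $y^e$ at $0$ vanishes for $e<j$ and is always divisible by $j!$. This proves \eqref{eq:nabla}.

Lift $g$ to $\tilde g=\sum g_k\in S^c(N')(\Zbar_p)$, and put $\psi(t)=\sum_ka_1(g_k)t^{k-1}$. For positive integers $t\equiv1\pmod{N'}$ we have $\psi(t)=\tilde g(R_t)$. Thus $\psi(1)$ is a unit, and $\varepsilon(t)=\psi(\ell t)-\lambda\psi(t)$ has valuation greater than $m-1$ at all such $t$. These $t$ are dense in $\Z_p$, and the coefficients of $\varepsilon$ lie in a finite extension of $\Q_p$. So there is $\mu>m-1$ such that all Mahler coefficients of $\varepsilon$ have valuation at least $\mu$.

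We have $\varepsilon=(\nabla-(\lambda-1))\psi$. The operator $\nabla$ is diagonal on monomials, with eigenvalues of valuation at least $s>\tau$. Hence
$$\psi=-\sum_{j\ge0}(\lambda-1)^{-j-1}\nabla^j\varepsilon.$$
Evaluating at $1$, and using \eqref{eq:nabla} and $\tau\le\sigma$, we get
\[0=v(\psi(1))\ge\mu+\min_j\bigl(\sigma\max(0,j-J)-(j+1)\tau\bigr)=\mu-(J+1)\tau.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}{\rm(c)}]
Let $\chi$ be the nebentypus of $f$. Let $g$, of level $N'$ and in weights $\le c$, be as in the definition of $\wt$. Choose a prime $\ell\equiv1\pmod{NN'}$ as in Proposition \ref{prop:det}. Then $\chi(\ell)$ has order $p^r/\bp$, so $\lambda=\ell^{k-1}\chi(\ell)$ has $\tau=\bp/\varphi(p^r)\le1/(p-1)$. As $1/\tau$ is an integer, the proposition gives $\lceil c/\bp\rceil\ge(m-1)\varphi(p^r)/\bp$.
\end{proof}

\subsection{Examples with complex multiplication}
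Choose an imaginary quadratic field in which $p$ splits. Let $-d_0$ be its discriminant, $\epsilon$ its quadratic character, and $\mathfrak p$ the prime given by its embedding in $\Qbar_p$. Choose a split prime $\ell_0\ge5$, different from $p$, such that $\ell_0-1$ is not a power of $p$, and a prime $\mathfrak l$ above it. We prove (a) and (b) for $N=d_0\ell_0$.

Let $\cG$ be the ray class group of conductor $\mathfrak l\mathfrak p^\infty$. The principal ideals with a generator $\equiv1\pmod{\mathfrak l}$ identify $\Z_p^\times$ with an open subgroup of $\cG$. There is a ring homomorphism $\Theta:\cH\to\Z[\cG]$ that sends $T_n$ to the sum of the ideals of norm $n$ prime to $\mathfrak{lp}$. It sends $R_t$ to $\epsilon(t)[(t)]$ if $t$ is prime to $Np$, and to $0$ otherwise.

Call $\psi:\cG\to\Zbar_p$ \emph{admissible} if, for each $a\in\cG$, the function $t\mapsto\psi(at)$ on $1+p^r\Z_p$ is a $\Qbar_p$-linear combination of $t,t^2,\dots,t^{b-1}$. Such a $\psi$ is a linear combination of Hecke characters modulo $\mathfrak l\mathfrak p^r$ of infinity types $1,\dots,b-1$. Their theta series are cuspidal eigenforms of level $Np^r$ and weights $2,\dots,b$ \cite[Theorem 4.8.2]{miyake}. So, extending $\psi$ linearly, we have
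\begin{equation}\label{eq:theta}
\psi\circ\Theta\in S^b(Np^r)(\Zbar_p).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}{\rm(b)}]
Put $e=p^r/\bp$. Choose a rational number $\tau>(m-1)/((b-1)e)$ so close to this bound that $e\tau<1$ and $(m-1)/\tau>(b-1)e-1$. Choose a continuous character $\kappa:\cG\to\Zbar_p^\times$ with $v(\kappa(1+\bp)-1)=\tau$, whose reduction $\bar\kappa$ is ramified at $\mathfrak l$. This is possible because the first condition concerns the pro-$p$ part of $\cG$ and the second its prime-to-$p$ part.

Let $u$ be a topological generator of $1+p^r\Z_p$, and put $\Pi(Z)=\prod_{j=1}^{b-1}(Z-u^j)$. As $e\tau<1$, we have $v(\kappa(u)-1)=e\tau$ and
$$v(\Pi(\kappa(u)))=(b-1)e\tau>m-1.$$
Let $\psi$ be the combination of $t,\dots,t^{b-1}$ that agrees with $\kappa$ at $1,u,\dots,u^{b-2}$. The sequence $\psi(u^i)$ satisfies the linear recurrence with characteristic polynomial $\Pi$, and $\kappa(u^i)$ satisfies it modulo $\Pi(\kappa(u))$. So $\psi$ is integral on $1+p^r\Z_p$ and has the same reduction mod $p^m$ as $\kappa$.

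Extend $\psi$ to an admissible function by $\psi(at)=\kappa(a)\psi(t)$, where $a$ runs through coset representatives. By \eqref{eq:theta}, the ring homomorphism $f=\kappa\circ\Theta\bmod p^m$ is a dc-weak eigenform in $S^b(Np^r)(\Zmod{p^m})$. Its residual representation is induced from $\bar\kappa$. It is absolutely irreducible, as $\bar\kappa$ is ramified at $\mathfrak l$ but not at the conjugate of $\mathfrak l$.

Let $g$, of level $N'$ and in weights $\le c$, be as in the definition of $\wt(f)$. For a prime $\ell\equiv1\pmod{NN'}$ as in Proposition \ref{prop:det} we may take $\lambda=\kappa(\ell)$, and $v(\lambda-1)=\tau<1/p$. The proposition gives $\lceil c/\bp\rceil+1\ge(b-1)e$. Hence $c>(b-1)p^r-2\bp$.
\end{proof}

\subsection{The sum of the two terms}

\begin{lem}\label{lem:ideal}
Let $d\ge1$ and $p^l\ge d+m$. If $(Z-1)^c$ lies in the ideal $((Z^{p^r}-1)^d,p^m)$ of $\Z_p[Z]$, then $c\ge dp^r+(m-3l-5)\varphi(p^r)$.
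\end{lem}

\begin{proof}
Reduction modulo $p$ gives $c\ge dp^r$, so we may assume $m>l$. Put $X_0=X$ and $X_{s+1}=X_s^p+pX_s$. By Lubin--Tate theory, there is an isomorphism $\Z_p[[Z-1]]\cong\Z_p[[X]]$ that takes each ideal $(Z^{p^s}-1)$ to $(X_s)$. Write $Y=X_{r-1}$ and $W=X_r=Y^p+pY$. As $W$ is a distinguished polynomial, $X^c$ lies in the ideal $\mathcal I=(W^d,p^m)$ of $\Z_p[X]$.

Put $i=m-l-1$ and $n=dp-1+i(p-1)$. In the expansion of $Y^n/W^d$ in powers of $Y^{-1}$, the coefficient of $Y^{-1}$ is $\pm p^i\binom{d+i-1}i$. Its valuation is at most $i+l<m$. So $Y^n\notin(W^d,p^m)\Z_p[Y]$. As $\Z_p[X]$ is free over $\Z_p[Y]$, we conclude that $Y^n\notin\mathcal I$.

Let $\nu$ be the Gauss valuation on $\Z_p[X]$ with $\nu(X)=1/\varphi(p^r)$. For $s\le r-2$ we have $\nu(pX^{p^s})-\nu(X^{p^{s+1}})=1-p^{s+1-r}\ge\frac12$. By induction it follows that
$$Y=X^{p^{r-1}}+Y',\qquad\nu(Y')\ge\tfrac1{p-1}+\tfrac12.$$
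Also $\nu(W)=\nu(X^{p^r})=p/(p-1)$. So taking the remainder modulo $W^d$ does not decrease $\nu$. Consequently every $P\in\Z_p[X]$ with $\nu(P)\ge m+dp/(p-1)$ lies in $\mathcal I$.

Suppose that $c\le p^{r-1}(n-2l-3)$, and expand $Y^n=(X^{p^{r-1}}+Y')^n$. The terms of degree at most $2l+3$ in $Y'$ are divisible by $X^c$. The others have
$$\nu\ge\frac n{p-1}+l+2\ge m+\frac{dp}{p-1}.$$
So $Y^n\in\mathcal I$, a contradiction. Therefore
\[c>p^{r-1}(n-2l-3)\ge dp^r+(m-3l-5)\varphi(p^r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}{\rm(a)}]
In $\TT^c(N)$ we have
$$\sum_{i=0}^c(-1)^i\binom ciR_{1+N(j+i)}=0\qquad(j\ge0).$$
The homomorphism sends $R_t$ to $R_t$, so the same relations hold in $\TT^b(Np^r)/p^m$.

Let $Z$ be the shift $j\mapsto j+1$ on continuous functions $\Z_p\to\Z_p$. Let $\mathcal N$ be the $\Z_p[Z]$-module of those functions that $(Z-1)^c$ kills modulo $p^m$. Put $t=1+Nj$ and $y=j/p^r$. We view an integer-valued polynomial $P(y)$ as a function of $j$, extended by zero outside $p^r\Z_p$.

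If $\deg P\le b-2$, then $tP(y)$ defines an admissible function supported on $1+p^r\Z_p$. By \eqref{eq:theta} and the relations above, $tP(y)\in\mathcal N$. Applying this to $P(y-1)$ and shifting by $Z^{p^r}$ gives $(t+Np^r)P(y)\in\mathcal N$. Hence $Np^rP(y)\in\mathcal N$ as well. For $\deg P\le b-3$ it follows that
$$P(y)=tP(y)-Np^r\,yP(y)\in\mathcal N.$$

Take $d=b-2$ and $P=\binom y{d-1}$. This function is killed by $(Z^{p^r}-1)^d$, and it has $dp^r-1$ consecutive zeros followed by the value $1$. So its annihilator modulo $p^m$ is exactly $((Z^{p^r}-1)^d,p^m)$, and $(Z-1)^c$ lies in this ideal. Now apply Lemma \ref{lem:ideal} and use $2p^r\le4\varphi(p^r)$.
\end{proof}

\subsection{A remark on integral structures}
The lattice $S^c(N)(\Zbar_p)$ is contained in Katz's lattice of all sums of forms with integral $q$-expansion. At level prime to $p$ the inclusion can be strict. For instance, if $p\ge5$, then $F=\Delta\cdot((E_{p-1}-1)/p)^{12}$ has integral $q$-expansion, but $F(R_p)$ is not integral.

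Corollary \ref{cor:main} and Theorem \ref{thm:strong} hold a fortiori if dc-weak eigenforms are defined by means of Katz's lattice. Proposition \ref{prop:det} does use the definition of \cite{ckw}. With Katz's lattice and $p$ odd, one can instead apply the relation $\prod_{k\le c}(R_\ell-\ell^{k-1})=0$ for a prime $\ell\equiv1\pmod{NN'}$ that is a primitive root modulo $p^2$. On an eigenform as in Theorem \ref{thm:lower}(b) or (c), one in every $p-1$ consecutive factors has valuation $\tau$, and the others are units. This gives $\lceil c/(p-1)\rceil\tau>m-1$. So with that convention, (b) and (c) still hold after their main terms are multiplied by $1-1/p$.

\end{document}
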